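\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\ep}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Dih}{\mathrm{Dih}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\case}[1]{\medskip\noindent{\bf #1}\par\nopagebreak\smallskip}

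\begin{document}

\title{Regular Polytope Complexes of Nearly Full Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A regular polytope complex in euclidean space is a discrete flag-transitive structure built from skeletal polytopes, in which a ridge may lie in more than two facets. When it does, the rank is at most the dimension, and is strictly smaller if the complex is finite. Pellicer and Schulte found the 25 such complexes of rank $3$ in $\E^3$. This paper classifies the extremal complexes in every rank $n\geq 4$. Up to similarity there are $88$, $26$, $18$, $12$, $22$ infinite complexes in $\E^n$ for $n=4,\dots,8$, and $24$, $16$, $10$, $14$ finite complexes in $\E^{n+1}$ for $n=4,\dots,7$. The sporadic complexes in dimensions $7$ and $8$ all come from the root systems $E_7$ and $E_8$. In each dimension $d\geq 9$ only eight infinite and six finite complexes remain, and all are skeletons of regular polytopes or apeirotopes of full rank.
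\end{abstract}

\maketitle

\section{Introduction}

In skeletal geometry a polyhedron is a system of vertices, edges and polygons, and the polygons may be skew or infinite. The regular polyhedra of this kind in $\E^3$ were found by Gr\"unbaum~\cite{gr} and Dress~\cite{dr} (see also McMullen \& Schulte~\cite{arp}). Pellicer \& Schulte~\cite{ps1,ps2} allowed an edge to lie in $r\geq 3$ faces and proved that this adds exactly 25 regular structures. Schulte~\cite{high} showed that higher ranks in $\E^3$ give only the known regular apeirotopes, and asked for the classification of the regular polytope complexes in dimensions $d\geq 4$ (see \cite[Problem~7.5]{sch}). For polytopes, where $r=2$, McMullen~\cite{full,near,grp} has dealt with the two highest ranks in all dimensions. For $r\geq 3$ we know of no published classification beyond dimension $3$.

Here we solve Schulte's problem, in every rank $n\geq 4$, for the complexes with $r\geq 3$ whose rank is as large as the dimension permits. These are the infinite complexes in $\E^n$ and the finite complexes in $\E^{n+1}$. The former are the direct analogues of the 25 complexes of \cite{ps1,ps2}. The numbers of similarity classes are as follows.
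\[
\begin{array}{l|cccccc}
\text{rank } n & 4&5&6&7&8&\geq 9\\ \hline
\text{infinite, in } \E^n & 88&26&18&12&22&8\\
\text{finite, in } \E^{n+1} & 24&16&10&14&6&6
\end{array}
\]
We give generators for every complex, and the proofs use no computer. From dimension $9$ on, every complex is a skeleton of a polytope or apeirotope of full rank. In $\E^3$, a complex whose faces lie in mirrors is always such a skeleton \cite{ps1}; the corresponding statement turns out to be false in dimensions $6$, $7$ and $8$.

Several ideas are borrowed. Induction through the co-faces, the replacement of a generator by its negative, and the ``apeir'' construction are McMullen's \cite{full}. The observation that a reflection normalizing the generators is itself a symmetry, and the device of multiplying a generator by an element of the ridge stabilizer, come from \cite{ps1,ps2}. Our complexes on the vertices of a cube include instances of Danzer's power construction (see \cite{ds}). Those of types $E_6$, $E_7$, $E_8$ should be compared with the Gosset class in \cite{near} and with the two non-polytopes of \cite[Ch.~8]{grp}.

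Section~\ref{basic} reduces the problem to a normal form for the generators. Section~\ref{four} lists the crystallographic solutions in dimension $4$, on which the later sections rest. Section~\ref{finite} treats the finite complexes, and Sections~\ref{inf5} and~\ref{inf4} the infinite ones. Section~\ref{enum} collects the results.

\section{Terminology and basic facts}
\label{basic}

An {\em incidence complex\/} of rank $n$ is defined like an abstract $n$-polytope, except that between incident faces of ranks $i-1$ and $i+1$ there are at least two $i$-faces, rather than exactly two \cite{sch}. It is a {\em polytope complex\/} if its facets are abstract polytopes. By a {\em complex\/} $\K$ in $\E^d$ we mean a polytope complex realized faithfully and discretely. That is, its vertices are distinct points forming a discrete set with affine hull $\E^d$, and each face of rank $j\geq1$ is determined by its $(j-1)$-faces. It is {\em regular\/} if its symmetry group $G$ is flag-transitive. Each ridge then lies in the same number $r$ of facets, and we call $\K$ {\em thick\/} if $r\geq 3$.

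Maps act on the right, ``reflection'' means hyperplane reflection, and $\pm H$ stands for $\gen{H,-1}$. We write $W(\cdot)$ for Weyl groups and use their standard properties \cite{hum}, especially that pointwise stabilizers of subspaces are parabolic subgroups.

Let $\K$ be regular with base flag $\Phi=\{F_0,\dots,F_{n-1}\}$. Let $G_\Phi$ and $G_i$ be the stabilizers of $\Phi$ and $\Phi\setminus\{F_i\}$. By \cite[\S3]{sch}, the group $G_I:=\gen{G_\Phi,G_i\mid i\in I}$ is the stabilizer of $\{F_i\mid i\notin I\}$, and
\begin{equation}\label{cgroup}
G_iG_j=G_jG_i\quad(|i-j|\geq 2),\qquad G_I\cap G_J=G_{I\cap J}.
\end{equation}
Conversely, subgroups $G_i\supsetneq G_\Phi$ satisfying (\ref{cgroup}) define a flag-transitive incidence complex with these stabilizers \cite[\S4]{sch}. For polytope complexes, $|G_i:G_\Phi|$ is $2$ when $i\leq n-2$ and $r$ when $i=n-1$.

If $\K$ is infinite, we place the origin $o$ at $F_0$. If $\K$ is finite, we place it at the centroid. In both cases let $L_j$ be the linear span of the vertices of $F_j$, with $L_{-1}=\{o\}$.

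\begin{lemma}\label{rank}
The pointwise stabilizer of $L_j$ is $G_{\{j+1,\dots,n-1\}}$. We have $L_0\subsetneq\dots\subsetneq L_{n-1}$, and $G_j$ does not preserve $L_j$ for $j\leq n-2$. If $\K$ is thick then $n\leq d$, and $n\leq d-1$ when $\K$ is also finite.
\end{lemma}

\begin{proof}
A symmetry fixing $F_0,\dots,F_j$ fixes a flag of the polytope $F_j$, and hence all its vertices. The converse holds by faithfulness. As $G_j$ fixes $L_{j-1}$ pointwise and moves $F_j$, we get $L_{j-1}\neq L_j$. If $G_j$ preserved $L_j$, so would $G_{\{0,\dots,j\}}$, which is transitive on the vertices of $F_{j+1}$. This would give $L_{j+1}=L_j$. Finally, $G_{n-1}$ has at least three elements and fixes $L_{n-2}$ pointwise, so $L_{n-2}$ has codimension at least $2$. Its dimension is at least $n-2$, and at least $n-1$ in the finite case.
\end{proof}

Following McMullen, we say that $\K$ has {\em nearly full rank\/} if it is infinite with $n=d$ or finite with $n=d-1$. From now on $\K$ is regular, thick, and of nearly full rank $n\geq4$.

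\subsection{A normal form}

It is convenient to number everything from the top of the flag. Put $V_k:=L_{n-k}^\perp$ for $2\leq k\leq d$, so that $\dim V_k=k$. For $k\geq3$ let $f_k$ be a unit vector of $V_k$ orthogonal to $V_{k-1}$. Choose $P_k\in G_{n+1-k}\setminus G_\Phi$ for $3\leq k\leq n+1$, and set
\[H_2:=G_{n-1},\qquad H_k:=\gen{H_{k-1},P_k}\quad(3\leq k\leq d).\]
Then $H_k$ is the pointwise stabilizer of $V_k^\perp$, and we regard it as a subgroup of $O(V_k)$. In particular $H_2$ is cyclic or dihedral. If $\K$ is infinite, the last generator $R_0:=P_{n+1}$ interchanges $o$ with a multiple $y$ of $f_n$.

By Lemma~\ref{rank}, $P_k$ preserves every $V_l$ except $V_{k-1}$. Choose an orthonormal basis $f_1,f_2$ of $V_2$ with $f_2$ in the span of $f_3$ and $f_3P_3$. Let $V_1:=\R f_1$, and let $\sigma$ be the reflection in $f_1^\perp$. Since $L_{n-1}\supseteq f_1^\perp$, we have $G_\Phi\subseteq\gen\sigma$. The square of $P_k$ is a proper isometry in $G_\Phi$, so $P_k$ is an involution. Thus, for $k\leq d$:
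\begin{itemize}
\item[(N1)] $P_k$ fixes $V_k^\perp$ pointwise, and acts on the plane spanned by $f_k,f_{k-1}$ as a reflection that moves the line $\R f_k$.
\end{itemize}
For $k\geq5$, the map $P_k$ preserves the lines $\R f_3,\dots,\R f_{k-2}$ and commutes modulo $G_\Phi$ with $P_3,\dots,P_{k-2}$. Hence it multiplies $f_2,\dots,f_{k-2}$ by one and the same sign. This gives:
\begin{itemize}
\item[(N2)] For $k\geq5$, $P_k$ acts on $V_{k-2}$ as $\pm1$ or $\pm\sigma$. For $k\geq4$, $P_k$ normalizes $H_2$.
\end{itemize}
Let $T$ be the restriction of $P_4$ to $V_2$. We speak of the {\em flat\/} case if $T\in\{\pm1,\pm\sigma\}$, and of the {\em skew\/} case otherwise.

In the skew case the base facet spans $\E^d$, so $G_\Phi=1$. As $T$ does not commute with $\sigma$, the options $\pm\sigma$ in (N2) are excluded for $k\geq6$.

In the flat case the base facet lies in $f_1^\perp$, and $\sigma$ commutes with all $P_k$. If $\sigma$ normalizes $H_2$, then it normalizes $G$ and fixes each $F_j$. It is then a symmetry, and we may multiply any $P_k$ by it. If $\sigma$ does not normalize $H_2$, then no $P_k$ with $k\geq4$ acts on $V_2$ as $\pm\sigma$. So we may assume:
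\begin{itemize}
\item[(N3)] $P_k$ acts on $V_{k-2}$ as $\pm1$ for $k\geq6$, and in the flat case for $k\geq4$. In the flat case, if $\sigma$ normalizes $H_2$, then $\sigma\in H_2$ and $P_3$ is a reflection.
\end{itemize}

The same arguments apply to $R_0$. Let $\mu$ be the reflection in the perpendicular bisector of $[o,y]$, and let $\nu$ be the point reflection in $y/2$. Then $R_0$ normalizes $H_2$, and
\begin{equation}\label{rzero}
R_0\in\{\mu,\nu\},\quad\text{or}\quad R_0\in\{\mu\sigma,\nu\sigma\}\ \text{with $n=4$ in the skew case.}
\end{equation}

Now consider any group $H_2\subseteq O(V_2)$ and orthogonal involutions $P_3,\dots,P_d$, with $d\geq4$, that satisfy (N1)--(N3). Put $G_\Phi:=\gen\sigma$ if the data are flat and $\sigma\in H_2$, and $G_\Phi:=1$ otherwise. Write
\[\Gamma_{j,k}:=\gen{G_\Phi,P_j,\dots,P_k}.\]
We call the data a {\em system of dimension\/} $d$ if $H_d$ is finite, $|H_2:G_\Phi|\geq3$, and
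\begin{itemize}
\item[(S1)] the stabilizer of $f_k$ in $H_k$ is $H_{k-1}$, for $3\leq k\leq d$;
\item[(S2)] the stabilizer of $f_k$ in $\Gamma_{j,k}$ is $\Gamma_{j,k-1}$, for $3\leq j<k\leq d$.
\end{itemize}
The orbit $f_dH_d$ is its {\em vertex-set}. When $d\geq5$, omitting $P_d$ gives its {\em truncation}. For a system of dimension $n$, an involution $R_0$ as in (\ref{rzero}) that normalizes $H_2$ is {\em admissible\/} if
\begin{itemize}
\item[(T1)] $\gen{R_0,H_n}$ is discrete, and the stabilizer of $o$ in it is $H_n$;
\item[(T2)] the stabilizer of $o$ in $\gen{R_0,\Gamma_{j,n}}$ is $\Gamma_{j,n}$, for $3\leq j\leq n$.
\end{itemize}

\begin{proposition}\label{dict}
Let $n\geq4$. The similarity classes of finite thick regular complexes of rank $n$ in $\E^{n+1}$ correspond bijectively to the congruence classes of systems of dimension $n+1$. Those of infinite thick regular complexes of rank $n$ in $\E^n$ correspond bijectively to the congruence classes of systems of dimension $n$ with an admissible $R_0$.
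\end{proposition}

\begin{proof}
A complex yields such data by the discussion above and (\ref{cgroup}). They are unique up to similarity by flag-transitivity.

Conversely, put $G_{n-1}:=H_2$ and $G_{n+1-k}:=\gen{G_\Phi,P_k}$. The first part of (\ref{cgroup}) follows from (N1)--(N3). Repeated use of (S1), (S2), (T1) and (T2) gives
\begin{equation}\label{interval}
G_{[0,j]}\cap G_{[i,n-1]}=G_{[i,j]}\qquad\text{for all } i,j.
\end{equation}
Let $G^{(i)}:=G_{[0,i-1]}G_{[i+1,n-1]}$. The second part of (\ref{cgroup}) follows once we know that $G_I=\bigcap_{i\notin I}G^{(i)}$, which we prove by downward induction on $|I|$. Let $i$ be the least index outside $I$. Write $G_{I\cup\{i\}}=G_{[0,j]}G_J$ with $j\geq i$ and $J\subseteq[j+2,n-1]$. If an element $g'g''$ of this product lies in $G^{(i)}$, then so does $g'$. By (\ref{interval}), $g'\in G_{[0,i-1]}G_{[i+1,j]}$, and so $g'g''\in G_I$.

We thus obtain a thick polytope complex, and we place its base vertex at $f_d$ or at $o$, respectively. By (S1) or (T1), distinct vertices go to distinct points. By (N1), the span of $F_j$ is $V_{n-j}^\perp$ for $j\leq n-2$, and that of $F_{n-1}$ is $f_1^\perp$ (flat case) or $\E^d$ (skew case). Hence the pointwise stabilizer of the span of $F_j$ is $G_{[j+1,n-1]}$.

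Suppose $F_j$ and $F_jg$ have the same $(j-1)$-faces. We may take $g\in G_{[j,n-1]}$. Then $g$ is an automorphism of the polytope $F_j$ fixing a flag, so it fixes the span of $F_j$ pointwise, and $F_jg=F_j$. The realization is therefore faithful. It spans $\E^d$: in the flat case, if $H_2$ preserved $\R f_1$, then (N3) would give $r\leq2$. Finally, a symmetry fixing the base flag lies in $\gen\sigma$. It can be $\sigma$ only if the system is flat and $\sigma$ normalizes $H_2$. So by (N3) the given group is the full symmetry group.
\end{proof}

The map which is $-1$ on $V_{k-1}$ and fixes $f_k$ commutes with $H_{k-1}$. Consequently, given $H_2,P_3,\dots,P_{k-1}$, the generator $P_k$ is determined up to congruence by its action on $V_{k-2}$ and the number $f_k\cdot f_kP_k$. We use this without further comment.

\subsection{Three lemmas}

\begin{lemma}\label{irred}
In every system, $H_k$ is irreducible on $V_k$ for $k\geq4$.
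\end{lemma}

\begin{proof}
The orbit of $f_k$ spans $V_k$. So if $V_k$ were the orthogonal sum of two nonzero invariant subspaces, the projections of $f_k$ to them would be independent vectors fixed by $H_{k-1}$. But the fixed space of $H_{k-1}$ in $V_k$ is $\R f_k$, by (N1) and induction from $H_2$.
\end{proof}

Recall the following fact about Coxeter polyhedra \cite{vs}. Let $\widehat W$ be generated by the reflections in the walls of a convex polyhedron whose dihedral angles are submultiples of $\pi$, and let $\Omega$ be a group of symmetries of the polyhedron. For a point $v$ of the polyhedron,
\begin{equation}\label{cox}
(\widehat W\Omega)_v=\widehat W_v\,\Omega_v,\ \text{ and $\widehat W_v$ is generated by the walls through $v$.}
\end{equation}

\begin{lemma}\label{chamber}
Let $\Lambda$ be a finite group of isometries fixing $v$, and let $W$ be a normal subgroup generated by reflections (possibly $W=1$). Let $s$ be a reflection with $vs\neq v$. Suppose that the vectors $vs\lambda-v$, for $\lambda\in\Lambda$, and the normals of the mirrors of $W$ are parallel to roots of one root system of type $A$, $B$, $D$, $E$ or $F$. Suppose also that any two of the vectors $vs\lambda-v$ lying in different $W$-orbits have non-positive inner product. Then the stabilizer of $v$ in $\gen{\Lambda,s}$ is $\Lambda$.
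\end{lemma}

\begin{proof}
Fix a closed chamber of $W$ with apex $v$. It contains exactly one point from each $W$-orbit in $vs\Lambda$. Cut the chamber with the perpendicular bisectors between $v$ and these points, keeping the side of $v$. The outer normals of the resulting polyhedron are roots with pairwise non-positive inner products, so it is a Coxeter polyhedron. The stabilizer $\Omega$ of the chamber in $\Lambda$ preserves it, and $\Lambda=W\Omega$. Hence $\gen{\Lambda,s}=\widehat W\Omega$ with $\widehat W_v=W$, and (\ref{cox}) applies.
\end{proof}

\begin{lemma}\label{apeir}
Let $\Lambda\subseteq H_n$, where $H_n$ preserves a lattice containing $y$. The stabilizer of $o$ in $\gen{\Lambda,\nu}$ is $\Lambda$ if $-1\in\Lambda$, or if $o$ is not an integral affine combination of $y\Lambda$. One of these conditions holds for $\Lambda=\Gamma_{n,n}$ and for $\Lambda=\Gamma_{n-1,n}$.
\end{lemma}

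\begin{proof}
The conjugates of $\nu$ generate a normal subgroup consisting of translations and of maps $x\mapsto w-x$, where $w$ is an integral affine combination of $y\Lambda$. This proves the first claim.

For $\Gamma_{n,n}$ the orbit consists of two independent vectors. For $\Gamma_{n-1,n}$ it is $\{yg^i\}$ with $g=P_{n-1}P_n$. It spans a space of dimension $3$, or of dimension $4$ if $n=4$ and the system is skew. The integral relations among the $yg^i$ are given by the multiples of the characteristic polynomial $\chi$ of $g$ on this space, and $\chi$ is a product of distinct cyclotomic polynomials. A relation with coefficient sum $1$ requires $\chi(1)=\pm1$. Then $\chi$ is the 10th or 12th cyclotomic polynomial, and $-1$ is a power of $g$.
\end{proof}

\section{Crystallographic systems of dimension 4}
\label{four}

We write $e_i$ for the coordinate vectors, $t_i$ for the change of sign of $x_i$, and cycles for permutations of coordinates. The group $S_{k+1}=W(A_k)$ acts on the hyperplane of $\R^{k+1}$ with coordinate sum zero, and there $e_i$ also denotes its own projection. In each system, $y$ is a multiple of $f_4$.

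The four rational convex regular $4$-polytopes have initial vertex $y$ and generating reflections $a,b,c,\sigma$ as follows.
\[
\begin{array}{c|c|c|cccc}
\cQ&\text{polytope}&y&a&b&c&\sigma\\ \hline
\cS&\{3,3,3\}&e_5&(45)&(34)&(23)&(12)\\
\cC&\{4,3,3\}&(1,1,1,1)&t_4&(34)&(23)&(12)\\
\cF&\{3,4,3\}&(1,1,0,0)&(23)&(34)&t_4&\text{root }(1,-1,-1,-1)\\
\cX&\{3,3,4\}&e_4&(34)&(23)&(12)&t_1
\end{array}
\]
For each $\cQ$ and each sign $\ep$ we define $(H_2;P_3,P_4)$ by
\begin{equation}\label{qlist}
\begin{aligned}
\cQ_0^\ep&:(\gen{c,\sigma};\,b,\,\ep a),&\qquad \cQ_1^\ep&:(\gen{c,\sigma};\,b,\,\ep ac),\\
\cQ_2^\ep&:(\gen{c,\sigma};\,b\sigma,\,\ep ac),& \cQ_3^\ep&:(\gen{c\sigma};\,b\sigma,\,\ep ac).
\end{aligned}
\end{equation}
For $\cX_1,\cX_2,\cX_3$ the two signs give congruent data, since $\sigma c\sigma=-c$ on $V_2$, and we take $\ep=+$. There are three further kinds.
\begin{itemize}
\item $\cX_4$ is $(\gen{c,\sigma c\sigma};b,ac)$, with the reflections of $\cX$.
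\item $\cP_1^\ep$ and $\cP_2^\ep$ lie in $\pm S_5$. They have $y=e_1+e_2$, $\sigma=(12)$, $H_2=\gen{(12),(34)}$ and $P_4=\ep(13)(24)$. The generator $P_3$ is $(45)$ or $(45)\sigma$, respectively.
\item $\cD_1^m$ and $\cD_2^m$, for $m=3,4,6$, lie in $\mathbb C^2$, with $y=(1,0)$. Put $\zeta=e^{2\pi i/m}$, $\kappa\colon z\mapsto\bar z$ and $\rho\colon z\mapsto\zeta\bar z$. Then $\sigma=(\kappa,1)$, $H_2=\gen{(\kappa,1),(1,\kappa)}$, and $P_4$ interchanges the coordinates. The generator $P_3$ is $(1,\rho)$ or $(\kappa,\rho)$, respectively.
\end{itemize}

This makes $24+6+4+6=40$ sets of data, of which the eight $\cQ_0^\ep$ are flat. For $\cQ_i^+$, the group $H_4$ is $\gen{a,b,c,\sigma}$ if $i\leq2$ and its rotation subgroup if $i=3$. It is $W(D_4)$ for $\cX_4$, $S_5$ for $\cP_i^+$, and $\Dih_m\wr2$ for $\cD_i^m$, where $\Dih_m=\gen{\kappa,\rho}$. Changing the sign to $-$ adjoins $-1$ to $H_4$. Condition (S1) is immediate from these descriptions.

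For (S2), a power of $P_3P_4$ that fixes $y$ fixes the whole orbit $y\Gamma_{3,4}$, and so lies in $G_\Phi$. Hence we have 40 systems. They are distinguished by $H_2$, $T$, $\det P_3$ and the two numbers $f_k\cdot f_kP_k$.

Now let any system of dimension $4$ be given whose group preserves a lattice. By Dade's list of the maximal finite subgroups of $GL_4(\Z)$ \cite{dade}, an irreducible finite subgroup of $O(4)$ preserving a lattice is conjugate to a subgroup of $W(F_4)$, $\pm S_5$ or $W(G_2)\wr2$. (The group of the lattice $A_2\otimes A_2$ lies in the last of these, since it permutes the two planes invariant under its normal Sylow $3$-subgroup.) By Lemma~\ref{irred} there are three cases. We use repeatedly that $H_3$ does not preserve $V_2$.

\case{Case I: $H_4\subseteq W(F_4)$}

The pointwise stabilizers $\widehat H_2$ of $V_2^\perp$ and $\widehat H_3$ of $f_4$ in $W(F_4)$ are parabolic of ranks $2$ and $3$. Either $f_4$ is parallel to a root and $\widehat H_3$ has type $B_3$, or $\widehat H_3$ has type $A_2+A_1$. An isometry normalizing $W(F_4)$ interchanges the directions of long and short roots.

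{\em Case Ia: $\widehat H_2$ has type $A_2$.} Then $\widehat H_3$ has type $B_3$, and $f_3$ lies on one of its threefold axes. So $f_3\cdot f_3P_3=\mp\frac13$. The normalizer of $V_2$ is $\pm(W(A_2)\times W(A_2))$. Hence $P_4=\ep a\tau$, where $\tau\in\widehat H_2$ and the reflection $a$ moves $f_4$ through $60^\circ$. These are the angles of $\cC$ and $\cF$.

In the flat case, (N3) gives $\cQ_0^\ep$. In the skew case $\tau=c$, up to conjugation by $\sigma$. This gives (\ref{qlist}), unless $H_2=\gen{c\sigma}$ and $P_3=b$. In that case the conjugates of $b$ in $H_4$ generate a group containing $S_4$ (for $\cC$) or $W(D_4)\ni a,-1$ (for $\cF$). Either way $c\in H_4$, contrary to (S1).

{\em Case Ib: $\widehat H_2$ has type $B_2$.} Again $\widehat H_3$ has type $B_3$, and we may take $f_k=e_k$. Then $P_3$ is $(23)$ or $(23)t_1$. The normalizer of $V_2$ is $W(B_2)\times W(B_2)$, so $P_4=(34)T$ with $T\in W(B_2)$. In the flat case, (N3) and $r\geq3$ force $H_2=W(B_2)$, which gives $\cX_0^\ep$.

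In the skew case we may take $T=(12)$. The choice $H_2=W(B_2)$ gives $\cX_1$ and $\cX_2$, and $H_2=\gen{t_1,t_2}$ gives $\cD_1^4$ and $\cD_2^4$. If $H_2$ is cyclic, then $P_3=(23)$ would put $(12)$ into $H_3$, so we get $\cX_3$. If $H_2=\gen{c,\sigma c\sigma}$, then $P_3=(23)t_1$ would put $t_1$ into $H_3$, so we get $\cX_4$.

{\em Case Ic: $\widehat H_2$ has type $A_1+A_1$.} Then $H_2=\widehat H_2$. Its two roots have different lengths, so $T\in H_2$. Thus $P_4T$ is a reflection of $W(F_4)$ with root in $V_2^\perp$. This plane contains only two lines of roots, and they are perpendicular. So by (N1), $f_4$ is not parallel to a root. But if $\widehat H_3$ has type $A_2+A_1$, then $H_2=\{\pm1,\pm\sigma\}$, and the system is flat with $r=2$. This case does not occur.

\case{Case II: $H_4\subseteq\pm S_5$}

The group $H_2$ is generated by reflections, or by a rotation of order at least $3$ fixing a plane. In $\pm S_5$ such elements are transpositions and $3$-cycles, so $H_2\subseteq S_5$. The stabilizer of $f_4$ in $S_5$ is normalized by $H_3$. It has rank $3$, for otherwise its roots would span $V_2$. So we may take $y=e_5$ or $y=e_1+e_2$, with stabilizer $S_4$ or $S_2\times S_3$ in $\pm S_5$.

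Let $y=e_5$. The normalizer of $\gen{(12),(34)}$ preserves $\R y$, so by (N1) we may assume $H_2\subseteq S_3$. Then $P_4=\ep(45)\tau$ with $\tau\in S_3$, and the argument used for $\cC$ in Case~Ia gives the systems $\cS_i^\ep$.

Let $y=e_1+e_2$. Then $H_2=\gen{(12),(34)}$, up to relabelling, and $P_3$ is $(45)$ or $(45)(12)$. The involution $P_4$ normalizes $H_2$ and moves $\R y$. Hence $P_4=\ep(13)(24)$ up to conjugation by $\sigma$, and we get $\cP_i^\ep$.

\case{Case III: $H_4\subseteq W(G_2)\wr2$}

An element interchanging the two planes has a spectrum invariant under change of sign. So $H_2\subseteq W(G_2)^2$. As in Case II, the stabilizer of $f_4$ in $W(G_2)^2$ has rank $3$, so $f_4$ lies on a mirror in the first plane, say. Since $V_2$ is not the second plane, $f_3$ lies on a mirror in the second plane and $H_2$ has type $A_1+A_1$. The generator $P_3$ moves $f_3$ through $60^\circ$ or $120^\circ$, and $P_4$ interchanges the planes by Lemma~\ref{irred}. We get $\cD_i^6$ and $\cD_i^3$.

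\medskip
The three cases together prove the following.

\begin{theorem}\label{forty}
Up to congruence, the 40 systems listed above are the only systems of dimension $4$ whose group preserves a lattice.
\end{theorem}

\section{Finite complexes}
\label{finite}

We build the systems of dimension $k\geq5$ by adding one generator at a time. At each step only the conditions (S1) and (S2) with the new index $k$ need checking. One situation recurs. Suppose $f_k$ is parallel to $(1,\dots,1)$, the group $H_{k-1}$ permutes the coordinates, and $P_k$ is diagonal. For each $\Lambda\subseteq H_{k-1}$, the group $\gen{\Lambda,P_k}$ is then a semidirect product of a group of sign changes with $\Lambda$. So (S1) and (S2) hold. We call this the {\em diagonal case}.

\subsection{Dimension 5}

By Mecchia \& Zimmermann~\cite[Corollary~2]{mz}, an irreducible finite subgroup of $O(5)$ is conjugate to a subgroup of $W(B_5)$, or is isomorphic to $\Alt(5)$, $S_5$, $\Alt(6)$ or $S_6$, possibly multiplied by $\{\pm1\}$. The character tables show that the latter groups are conjugate to subgroups of $\pm S_6$. Hence $H_4$ preserves a lattice, and Section~\ref{four} applies to the truncation. Since $H_4$ is irreducible on $V_4$, there are four choices for $f_5$, which we list up to a scalar.

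\case{Case I: $H_5\subseteq W(B_5)$ and $f_5=e_5$}

By (N1), each $f_k$ is a coordinate vector. So the truncation arises from Case~Ib of Section~\ref{four}, and $P_5$ is $\ep(45)$ or $\ep(45)t_1$. If the truncation is skew, the image of $\Gamma_{3,5}$ in $S_5$ is $\gen{(23),(12)(34),(45)}=S_5$. The stabilizer of $f_5$ then has an image of order at least $12$, whereas that of $\Gamma_{3,4}$ has order $8$. This contradicts (S2).

We treat the flat case in all dimensions $k\geq5$ at once. Let $\cX_0^\ep(k)$ have $H_2=W(B_2)$, $P_l=(l-1,l)$ for $l<k$, and $P_k=\ep(k-1,k)$. This is a system, because $H_k=W(B_k)$ and $\Gamma_{j,k}$ lies in $\pm(\gen\sigma\times\mathrm{Sym}\{j-1,\dots,k\})$.

On the other hand, $\cX_0^-(k-1)$ cannot be extended by $P_k=\pm(k-1,k)$. Indeed, $(P_{k-1}P_{k-2})^3=t_1\cdots t_{k-1}$. Multiplying this by its conjugate under $P_k$ gives $t_{k-1}t_k$, and conjugating that by $P_{k-1}$ gives $t_{k-2}t_k$. So $t_{k-2}t_{k-1}\in\Gamma_{k-2,k}$. This element fixes $f_k$. But the only diagonal elements of $\Gamma_{k-2,k-1}$ act on $V_{k-1}$ as $\pm1$ or $\pm\sigma$, so (S2) fails.

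\case{Case II: $H_5\subseteq W(B_5)$ and $f_5=(1,1,1,1,1)$}

Now $H_4\subseteq S_5$, so the truncation is $\cS_i^+$ or $\cP_i^+$. The generator $P_5$ preserves the plane $V_3^\perp$, which consists of the vectors $(p,p,p,p,q)$ or $(p,p,q,q,q)$, respectively.

Over $\cS_i^+$, therefore, $P_5$ is $\ep t_5$ or, if $i\geq1$, $\ep t_5\sigma$. The first choice is diagonal and gives systems $\cC_i^\ep(5)$ for $0\leq i\leq3$. For the second, $(P_5P_4)^4$ is a $3$-cycle fixing $f_5$, which violates (S2) for $j=4$.

Over $\cP_i^+$, we have $P_5=\ep t_1t_2$ or $P_5=\ep s$, where $s=t_1t_2\sigma$ is the reflection with root $e_1+e_2$. The first choice is diagonal and gives systems $\cP_i^\ep(5)$ for $i=1,2$.

Let $P_5=\ep s$. If $i=2$, the orbit of $\{1,2\}$ under the dihedral group $\Gamma_{3,4}$ of order $10$ is a pentagon. The five conjugates of $s$ then generate $W(D_5)$. So $\Gamma_{3,5}\supseteq\Alt(5)$, and (S2) fails.

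If $i=1$, then $\Gamma_{3,4}=\mathrm{Sym}\{1,3\}\times\mathrm{Sym}\{2,4,5\}$. Together with $s$ it generates the conjugate $W'$ of $S_5$ by $t_1t_3$. The group $W'$ fixes $(-1,1,-1,1,1)$, which is not orthogonal to $f_5$. Hence the stabilizer of $f_5$ in $\pm W'$ is $W'\cap S_5=\Gamma_{3,4}$. Moreover, $(P_5P_4)^2$ is an involution moving $f_5$. We obtain two systems $\cG^\ep(5)$, with groups $W(D_5)$ and $W(B_5)$.

\case{Case III: $H_5\subseteq\pm S_6$ and $f_5=e_6$}

Again the truncation is $\cS_i^+$ or $\cP_i^+$, and $P_5$ normalizes $H_3$. The normalizer of $S_2\times S_3$ in $\pm S_6$ acts on its fixed plane as $\pm1$, so $\cP_i^+$ is excluded by (N1). Over $\cS_0^+$ we get $P_5=\ep(56)$, which gives two systems $\cS_0^\ep(5)$.

Let $i\geq1$. If $P_5=\ep(56)$, then $\Gamma_{3,5}$ contains $\ep(36)$, $\ep(46)$ and $\ep(56)$, and hence $(345)$. This violates (S2), since $|\Gamma_{3,4}|$ is $8$ or $10$.

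So $P_5=\ep(12)(56)$. Take first $\ep=+$. For $i=1$, the group $\Gamma_{3,5}$ is the stabilizer of the partition $16|25|34$, of order $48$. For $i=2,3$ it is a transitive subgroup of $\Alt(6)$ and a quotient of the Coxeter group $[3,5]$, so it has order $60$. The point stabilizers have orders $8$ and $10$, as required. They are unchanged if $-1$ is adjoined, which settles $\ep=-$. The orbit of $f_5$ under $P_5P_4$ has length $3$ or $6$, equal to the order of this element. Finally, $H_5$ lies in $\pm S_6$, and in $\pm\Alt(6)$ when $i=3$, which gives (S1).

We obtain six systems $\cS_i^\ep(5)$, for $i=1,2,3$. When $\ep=+$, their facets are octahedra or hemi-icosahedra on the six vertices of a simplex.

\case{Case IV: $H_5\subseteq\pm S_6$ and $f_5=(1,1,1,-1,-1,-1)$}

The truncation arises from Case III of Section~\ref{four}, so $H_3$ is a group $S_2\times S_3$ generated by transpositions. This was excluded in Case~III above.

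\subsection{The next generator in higher dimensions}

Let $k\geq6$. By (N3), $P_k=\ep s$ for a reflection $s$ of $V_k$ with unit root $\alpha=pf_k+qf_{k-1}$, where $pq\neq0$. Let $Y$ be the vertex-set of the truncation. The vectors $\alpha_w=pf_k+qw$, for $w\in Y$, are roots of the finite reflection group $W$ generated by the conjugates of $s$ under $H_k$.

The group $H_k$ permutes the irreducible components of $W$ transitively. The projections of $f_k$ to the components span an $H_{k-1}$-invariant subspace containing $f_k$. By Lemma~\ref{irred} this is $\R f_k$ or $V_k$. In the second case all components have rank $1$. In the first case the component containing $f_k$ is $H_{k-1}$-invariant, so it too is $\R f_k$ or $V_k$.

Thus $W$ has type $kA_1$, or it is irreducible of rank at least $6$ and so of type $A$, $B$, $D$ or $E$. The $\alpha_w$ belong to one class of roots, and no two are opposite. Therefore
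\begin{equation}\label{dist}
1-\alpha_w\cdot\alpha_{w'}=q^2(1-w\cdot w')\in\{\tfrac12,1,\tfrac32\}\qquad(w\neq w'\text{ in }Y).
\end{equation}

The following vertex-sets occur in dimensions $m=k-1\geq5$, as the induction below confirms. We list the ratios of their squared distances.
\[
\begin{array}{l|l||l|l}
\text{simplex}&1&\text{27 weights of }E_6&1:2\\
\text{simplex and antipodes}&m-1:m+1:2m&\text{these and antipodes}&\text{five values}\\
\text{cross-polytope}&1:2&\text{56 weights of }E_7&1:2:3\\
\text{cube}&1:\dots:m&\text{240 roots of }E_8&1:2:3:4\\
\text{half-cube, $m$ odd}&1:\dots:\frac{m-1}2&\text{2160 vectors of }E_8&\text{eight values}
\end{array}
\]
In dimension $5$, the systems $\cS_i^+(5)$ have a simplex and $\cS_i^-(5)$ a simplex with antipodes. The systems $\cC_i^-(5)$, $\cP_i^+(5)$ and $\cG^+(5)$ have a half-cube, and their partners of opposite sign have a cube.

By (\ref{dist}), $Y$ must be a simplex, a cross-polytope, a half-cube with $m=5$ or $7$, or the set of $27$ or $56$ weights. Except for the simplex, (\ref{dist}) determines $q^2$ and hence $s$.

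For the cross-polytope, $s=(k-1,k)$. This was settled in Case~I, and it gives only $\cX_0^\ep(k)$.

For the simplex, the value $\frac32$ is impossible, since three unit vectors at mutual angles $120^\circ$ sum to zero. So either $s=t_k$ with $f_k$ parallel to $(1,\dots,1)$, or $s=(k,k+1)$ with $f_k$ parallel to $e_{k+1}$.

The choice $s=t_k$ is diagonal. It gives $\cC_0^\ep(k)$ over $\cS_0^+(k-1)$, and $\cC_i^\ep(6)$ over $\cS_i^+(5)$ for $i=1,2,3$. The vertex-set is a half-cube if $\ep=-$ and $k$ is odd, and a cube otherwise.

The choice $s=(k,k+1)$ gives $\cS_0^\ep(k)$ over $\cS_0^+(k-1)$, with (S2) clear as for $\cX_0^\ep(k)$. Over $\cS_i^+(5)$ with $i\geq1$ it fails. There $\Gamma_{3,5}$ is transitive on six letters and contains no $3$-cycle, while $\Gamma_{3,6}$ contains $(345)$.

\subsection{The exceptional chains}\label{exc}

In the remaining cases $s$ is the reflection $s_k$ that extends the Coxeter diagram along $D_5\subset E_6\subset E_7\subset E_8$ or $D_7\subset E_8$. When $H_{k-1}$ is the full Weyl group in question, (S1) holds, because $H_{k-1}$ is the stabilizer of $f_k$ in $\pm W(E_k)$.

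For $\cC_i^-(5)$ with $i\geq1$ and for $\cP_i^+(5)$, the conjugates of $P_5$ in $\Gamma_{3,5}$ generate all $16$ even sign changes. The corresponding $16$ roots $\alpha_w$ generate $E_6$, so $\Gamma_{3,6}$ contains the rotation subgroup of $W(E_6)$. The stabilizer of $f_6$ then has order at least $960$, while $|\Gamma_{3,5}|\leq192$. These systems do not extend.

This leaves $\cG^+(5)$, $\cC_0^-(5)$ and $\cC_0^-(7)$. Put $\Gamma_{j,k}^+:=\gen{\Gamma_{j,k-1},s_k}$. We have three ways of verifying (S2).

\begin{itemize}
\item[(a)] {\em If $P_{k-1}$ and $P_k$ are reflections, then\/} (S2) {\em holds for all $j$.} The reflection subgroup of $\Gamma_{j,k-1}$ is transitive on the orbit of $f_{k-1}$, so Lemma~\ref{chamber} applies. Its proof also shows how the diagram of the reflection subgroup grows: the new node is joined to the simple roots not orthogonal to $f_{k-1}$.

\item[(b)] Call $\Gamma_{j,k}$ {\em eccentric\/} if it fixes a vector not orthogonal to $f_k$. If $\Gamma_{j,k-1}$ is eccentric, then so is $\Gamma^+_{j,k}$: add to the fixed vector the multiple of $f_k$ that makes it orthogonal to $\alpha$. In that case $f_k$ has the same stabilizer in $\pm\Gamma_{j,k}^+$ as in $\Gamma_{j,k}^+$. {\em So\/} (S2) {\em for $P_k=s_k$ implies\/} (S2) {\em for $P_k=-s_k$.}

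\item[(c)] In a flat system, call $\Gamma_{j,k}$ {\em saturated\/} if it consists of all elements of $H_k$ acting on $V_{j-2}$ as $\pm1$ or $\pm\sigma$. {\em If $\Gamma_{j,k-1}$ is saturated, then\/} (S2) {\em for $(j,k)$ follows from\/} (S1). When $H_k$ is a Weyl group, $\Gamma_{j,k}$ is saturated as soon as it contains the reflections in all roots orthogonal to $V_{j-2}$ and an element acting as $-1$ on $V_{j-2}$.
\end{itemize}

Let $z$ be the element of $W(E_7)$ that acts as $-1$ on $V_7$. In $V_8$ it is the negative of the reflection with root $f_8$.

\case{The skew chain}

In $\cG^+(5)$, the generator $P_5$ is a reflection and $\Gamma_{3,5}$ is eccentric. By (a) and (b), we get systems $\cG^\ep(k)$ over $\cG^+(k-1)$ for $k=6,7,8$. The groups $\Gamma_{3,k}$ of $\cG^+(k)$ are $W(A_4)$, $W(D_5)$, $W(E_6)$, $W(E_7)$ for $k=5,\dots,8$, and all are eccentric.

The system $\cG^-(6)$ has $54$ vertices and does not extend. In $\cG^-(7)$ we have $(P_7P_6)^3=z$, so $\Gamma_{3,7}=\gen z\times W(E_6)$. In an extension, $\pm\Gamma_{3,8}$ would contain the above $W(E_7)$ and the reflection with root $f_8$. By eccentricity $f_8$ is not in the span of this $E_7$, and it is not orthogonal to that span. So $\pm\Gamma_{3,8}=W(E_8)$, and (S2) fails.

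\case{The flat chains}

Consider $\cC_0^-(m)$ for $m=5,7$. Here $V_{j-2}$ consists of the vectors with sum zero supported on the first $j-1$ coordinates. The group $\Gamma_{j,m}$ contains $\sigma$, the permutations of $j,\dots,m$, and $-t_j,\dots,-t_m$. The roots of $D_m$ orthogonal to $V_{j-2}$ are the $\pm e_i\pm e_l$ with $j\leq i<l$, together with $\pm(e_1+e_2)$ if $j=3$. Since $(-t_3)\cdots(-t_m)=t_1t_2$, the group $\Gamma_{j,m}$ is saturated for $3\leq j\leq m$. By (c) we obtain systems $\cE^\ep(6)$ and $\cH^\ep(8)$. They have $27$ or $54$, and $2160$ vertices, respectively.

For $j<m$, the group $\Gamma^+_{j,m+1}$ is saturated as well. Indeed, $\alpha_w$ is orthogonal to $V_{j-2}$ just when the first $j-1$ coordinates of $w$ agree, and these $w$ form one $\Gamma_{j,m}$-orbit. The only other roots to consider occur for $m=7$ and project to multiples of $e_i$ with $i\geq j$. Up to sign they are the sums $\alpha_w+\alpha_{w(-t_i)}$, with $w$ in that orbit.

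Now extend $\cE^+(6)$ by $s_7$ and then by $s_8$. Apart from $\sigma$, the reflection subgroups of the groups $\Gamma_{j,k}$ grow according to (a) as follows.
\[
\begin{array}{c|ccc|cc}
&k=6&k=7&k=8&\text{roots of $E_7$ in }V_{j-2}^\perp&\text{roots of $E_8$ in }V_{j-2}^\perp\\ \hline
j=3&A_5&D_6&E_7&D_6&E_7\\
j=4&2A_2&A_5&E_6&A_5&E_6\\
j=5&2A_1&A_3&D_4&A_3+A_1&D_5\\
j=6&A_1&A_2&A_3&A_2&A_4
\end{array}
\]
For $j=3,4$ these groups are saturated, since $P_5$ acts as $-1$ on $V_3$. For $j\geq5$ they are eccentric, since $P_5=-t_5$ fixes $e_5$. By (a), (b) and (c), we get systems $\cE^\ep(7)$ over $\cE^+(6)$ and $\cE^{+\ep}(8)$ over $\cE^+(7)$.

In $\cE^-(7)$ we have $\Gamma_{j,7}=\gen{z,\Gamma^+_{j,7}}$ for $j\leq6$, and these groups are saturated. For $j\neq5$ this is read off from the table. For $j=5$, the group $\Gamma_{5,7}^+$ has index at most $2$ in the saturated group, and being eccentric it does not contain $z$.

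It remains to check $j=7$ for $P_8=\ep s_8$. The vector $f_8$ and the roots of $s_8$ and $s_7$ form a diagram $A_3$, and we name them $e_1-e_2$, $e_2-e_3$, $e_3-e_4$. On their span,
\begin{equation}\label{athree}
P_7=-(12)(34),\qquad P_8=\ep(23),
\end{equation}
and on $V_5$ both generators are scalars. So $(P_8P_7)^2$ is an involution moving $f_8$, and (S2) holds. We get two more systems $\cE^{-\ep}(8)$.

No system with $240$ or $2160$ vertices extends, so the induction is complete. Different choices above give incongruent systems, and we have proved the following.

\begin{theorem}\label{finthm}
Up to congruence, the systems of dimension $d\geq5$ are those in Table~\ref{tabfin}. There are $24$, $16$, $10$, $14$ of them for $d=5,6,7,8$, and six for each $d\geq9$.
\end{theorem}

\section{Infinite complexes of rank at least 5}
\label{inf5}

We begin with two remarks valid for all $n\geq4$. First, the group of an infinite complex is discrete and has irreducible linear part, so it is crystallographic by Bieberbach's theorems. Hence $H_n$ preserves a lattice.

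Second, if $R_0$ is $\mu$ or $\mu\sigma$, then $R_0P_n$ acts on the plane $L_2$ as a rotation, whose angle is supplementary to the angle between $f_n$ and $f_nP_n$. This rotation has finite order. In all our systems the cosine is rational, so
\begin{equation}\label{niven}
f_n\cdot f_nP_n\in\{0,\pm\tfrac12\}.
\end{equation}
For the rest of this section $n\geq5$, so $R_0$ is $\nu$ or $\mu$.

\case{Case I: $R_0=\nu$}

We show that $\nu$ is admissible for every system. Discreteness is clear, since each $H_n$ preserves a lattice containing $y$. We check the condition of Lemma~\ref{apeir} for $H_n$ and for $\Gamma_{j,n}$ with $j\leq n-2$.

A simplex, a cross-polytope, a cube, a half-cube, and the sets of $27$ and $56$ weights each lie in a nonzero coset of a lattice. Then $o$ is not an integral affine combination of any subset. In the other systems $-1\in H_n$, and we argue as follows.
\begin{itemize}
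\item For $\cS_i^-(n)$, $\cG^-(6)$, $\cG^-(8)$ and $\cE^{+-}(8)$, we have $(P_nP_{n-1})^3=-1$.
\item For $\cE^-(6)$ and $\cH^-(8)$, the group $\Gamma_{j,n}$ contains the reflection $s'$ with root $e_{n-2}+e_{n-1}$, and $(P_ns')^3=-1$.
\item For $\cE^{-\ep}(8)$, the group $\Gamma_{j,8}$ contains $z$ and $s_7$. It contains $-1$, as $(s_8z)^3=(-s_8s_7)^3=-1$. In particular it does not depend on $\ep$.
\item For $\cG^+(8)$, $\cE^{++}(8)$ and $\cH^+(8)$, each $\Gamma_{j,8}$ is saturated or eccentric. If saturated, it contains $-1$. If eccentric, the orbit of $y$ lies in a hyperplane missing $o$.
\end{itemize}

\case{Case II: $R_0=\mu$}

The value of $|f_n\cdot f_nP_n|$ is $\frac1n$ for the systems $\cS$, and $\frac{n-2}n$ for the systems $\cC$. It is $\frac15$ for $\cP_i^\ep(5)$ and $\cG^\ep(5)$. It is $\frac14$, $\frac13$, $\frac12$, $\frac34$ for the exceptional systems with $27$ or $54$, with $56$, with $240$, and with $2160$ vertices. So (\ref{niven}) leaves only $\cX_0^\ep(n)$ and the six systems on the $240$ roots of $E_8$.

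For these, $\gen{\mu,H_n}$ is the group of the cubical tessellation or the affine Weyl group of $E_8$, and (T1) holds. We obtain (T2) from Lemma~\ref{chamber} with $v=o$. For $\cX_0^\ep(n)$, take $W=1$. If $P_8=s_8$, take for $W$ the reflection subgroup of $\Gamma_{j,8}$, which is transitive on $y\Gamma_{j,8}$.

Now let $P_8=-s_8$. For $j=8$ the orbit consists of two roots at $120^\circ$, and we take $W=1$.

Suppose $j\leq7$ and $P_7=s_7$, so that $\Gamma_{j,8}=\pm\Gamma_{j,8}^+$. In the flat chain with $j\leq4$, this equals $\Gamma^+_{j,8}$, which was just treated. In the skew chain with $j=3$, it is the reflection group $W(E_7)\times W(A_1)$, and we take it as $W$. In the other cases let $W$ be the reflection subgroup of $\Gamma_{j,8}^+$. Apart from $\sigma$, it has type $A$, or $D_4$ (flat, $j=5$), or $D_5$ (skew, $j=4$). The orbit $yW$ is a simplex or a cross-polytope whose edges subtend $60^\circ$ at $o$. Its members have non-negative inner products, so the two orbits $\pm yW$ satisfy the hypothesis of the lemma.

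Finally let $P_7=-s_7$. For $j\leq6$ the group is the same as for $P_8=s_8$, by Case~I. For $j=7$, (\ref{athree}) gives the orbit $e_1-e_2$, $e_3-e_1$, $e_2-e_4$, $e_4-e_3$, and $W=1$ will do.

\begin{theorem}\label{inf5thm}
For $n\geq5$, the generator $\nu$ is admissible for every system of dimension $n$. The generator $\mu$ is admissible exactly for $\cX_0^\pm(n)$, $\cG^\pm(8)$ and the four systems $\cE^{\ep'\ep}(8)$.
\end{theorem}

\section{Infinite complexes of rank 4}
\label{inf4}

The system is now one of the 40 in Theorem~\ref{forty}, and in each of them $\sigma$ normalizes $H_2$. Write
\[\Lambda:=\Gamma_{3,4},\qquad \Gamma:=\gen{R_0,\Lambda}.\]
Condition (T2) for $j=3$ says that $\Gamma_o=\Lambda$. In the skew systems $\Lambda\cap H_2=1$.

We need the group $\Lambda$ for $\cC_1^\ep$ and $\cF_1^\ep$. In both, $P_3=(34)$ and $P_4=\ep(23)t_4$, and $|\Lambda|=12$. For $\ep=+$, the only reflections in $\Lambda$ have the mirrors $x_3=x_4$, $x_2=-x_4$ and $x_2=-x_3$. For $\ep=-$, the group $\Lambda$ is generated by these three reflections and $t_1$.

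\case{Case I: $R_0=\nu$}

Condition (T2) holds by Lemma~\ref{apeir}. So does (T1), since either $-1\in H_4$, or the system is $\cS_i^+$, $\cP_i^+$ or $\cD_i^3$ and its vertices lie in a nonzero coset of a lattice. All 40 systems occur.

\case{Case II: the systems $\cX_i$ and $\cD_i^4$, with $R_0\neq\nu$}

For $\cX_0^\ep$, the generator $\mu$ is admissible as in Section~\ref{inf5}. In the six skew systems, use the coordinates of Case~Ib of Section~\ref{four}. Each of $\mu$, $\mu\sigma$, $\nu\sigma$ has the form $x\mapsto xd+e_4$, with $d$ diagonal and commuting with $(23)$.

The stabilizer in $\Lambda$ of the fourth axis permutes the axes at most by $(23)$. So the conjugates of $R_0$ under $\Lambda$ have the form $x\mapsto xd_i\pm e_i$, where the diagonal matrix $d_i$ depends only on $i$. In a product of such maps that fixes $o$, each $i$ occurs an even number of times, and so the product is trivial. This proves (T2).

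Condition (T1) is clear if $d\in H_4$. Otherwise the system is $\cX_3$ or $\cX_4$, and $H_4$ is the kernel of a character of $W(B_4)$ that takes the value $-1$ on $d$. On $\gen{R_0,H_4}$, this character of the linear part equals the parity of the coordinate sum of the translation part. So (T1) holds again. All three generators are admissible for all six systems.

\case{Case III: the remaining systems, with $R_0=\mu$ or $\mu\sigma$}

The value of $|f_4\cdot f_4P_4|$ is $\frac14$ for $\cS$ and $\frac23$ for $\cP$, so these are excluded by (\ref{niven}).

\smallskip
{\em Case IIIa: $\cD_i^m$ with $m=3,6$.} Here $R_0=(\lambda,1)$, where $\lambda$ is $z\mapsto1-\bar z$ or $z\mapsto1-z$. The group $\gen{\lambda,\Dih_m}$ is the symmetry group of the tessellation $\{6,3\}$ or $\{3,6\}$, with vertex $0$. This gives (T1). The element $R_0P_4$ has order $4$ and moves $o$ around a square, which gives (T2) for $j=4$.

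For $i=1$ we have $\Gamma=\gen{\lambda,\rho}\wr2$, so $\Gamma_o=\gen\rho\wr2=\Lambda$.

For $i=2$, the elements of $\Lambda$ preserving the two planes form a group that projects isomorphically onto $\Dih_m$ in each factor. Hence $\Gamma=(N\times N)\Lambda$, where $N$ is generated by the conjugates of $\lambda$ under $\Dih_m$. So $\Gamma_o=\Lambda$ just when the stabilizer of $0$ in $N$ is trivial.

For $m=3$ it is trivial: $N$ is the reflection group of a triangle centred at $0$, or is generated by half-turns as in Lemma~\ref{apeir}. For $m=6$ it is not. In the first case $N$ contains the reflection interchanging $1$ and $\zeta$. In the second it contains $-1$, because $1-\zeta+\zeta^2=0$. Thus both generators are admissible for $\cD_1^3$, $\cD_2^3$ and $\cD_1^6$, and neither is for $\cD_2^6$.

\smallskip
{\em Case IIIb: $\cC$ and $\cF$ with $R_0=\mu$.} The group $\gen{\mu,a,b,c,\sigma}$ is $[3,4,3,3]$ or $[3,3,4,3]$, with vertex stabilizer $\gen{a,b,c,\sigma}$. So (T1) holds when $H_2$ is dihedral.

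Lemma~\ref{chamber} gives (T2) for the flat systems and for $\cC_1^-$ and $\cF_1^-$, as follows. For $j=4$, take $W=\gen a$ if $\ep=+$ and $W=1$ if $\ep=-$. For $j=3$, take $W=\Lambda$ in $\cC_0^+$, $\cF_0^+$, $\cC_1^-$ and $\cF_1^-$. In $\cC_0^-$, the orbit $y\Lambda$ consists of four vectors at angles $90^\circ$ and $120^\circ$, and we take $W=1$. In $\cF_0^-$ it consists of the vectors $\pm(e_1+e_l)$ for $l=2,3,4$, and we take $W=\mathrm{Sym}\{2,3,4\}$.

In all other skew systems $ac\in\Lambda$, because $-1\in\Lambda$ when $i=2,3$. Then $(\mu ac)^3=c$ lies in $\Gamma_o$ but not in $\Lambda$.

\smallskip
{\em Case IIIc: $\cC_i^\ep$ and $\cF_i^\ep$ with $i\geq1$ and $R_0=\mu\sigma$.} We show that all twelve are admissible. Condition (T1) holds as in Case~IIIb; for $i=3$, note that all generators are proper. The element $R_0P_4$ has the same order, $3$ or $6$, on the plane $L_2$ and on $V_2$. This gives (T2) for $j=4$.

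Let $i=1$, and consider the affine functions
\[\varphi_1=x_3-x_4,\qquad\varphi_2=x_2+x_4,\qquad\varphi_3=\tfrac12|y|^2-x_2-x_3.\]
They bound a prism over an equilateral triangle. The map $R_0$ fixes $\varphi_1$ and interchanges $\varphi_2$ and $\varphi_3$.

If $\ep=+$, then $P_4$ fixes $\varphi_3$ and interchanges $\varphi_1$ and $\varphi_2$. So $\Gamma=\widehat W\Omega$, with $\Omega=\gen{R_0,P_4}$ of order $6$, and $\Gamma_o=\Lambda$ by (\ref{cox}).

If $\ep=-$, add the function $\psi_1=x_1$ and its image $\psi_2$ under $R_0$. This image is $1-\frac12(x_1-x_2+x_3+x_4)$ for $\cC$, and $1-\frac12(x_1+x_2-x_3-x_4)$ for $\cF$. These two walls meet at $60^\circ$ and are perpendicular to the other three. Now (\ref{cox}) applies with $\Omega=\gen{R_0}$, and the walls through $o$ generate $\Lambda$.

Let $i=2,3$. Then $|\Lambda|=2h$, where $h=8$ for $\cC$ and $h=12$ for $\cF$, and $\iota:=(P_4P_3)^{h/2}=-1$. So $\Gamma$ does not depend on $\ep$, and we take $\ep=+$. Its generators $R_0,P_4,P_3$ satisfy the relations of $[3,h]$, and the commutator $[\iota,R_0]$ is the translation by $\pm2y$. Let $M$ be the lattice of integral vectors whose coordinates all have the same parity. It is invariant under $W(F_4)$.

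For $\cC$, let $N\subseteq2M$ be the normal closure of $[\iota,R_0]$. In $\Gamma/N$ the element $\iota$ is central, and factoring it out leaves a quotient of $[3,4]$. So $|\Gamma/N|\leq96$. The point $o$ and the eight points of $y\Lambda$ represent five classes modulo $2M$. Hence $|\Gamma_o|\leq96/5<2|\Lambda|$, and $\Gamma_o=\Lambda$.

For $\cF$, the product $R_0P_3P_4=\mu bac$ is a Coxeter element of the group $\gen{\mu,a,b,c}$ of type $B_4$. Its fourth power $\iota'$ is the point reflection in $e_1$. Let $N\subseteq M$ be the normal closure of the translations $[\iota,R_0]$ and $\iota\iota'$. Factoring $\iota$ out of $\Gamma/N$ leaves a quotient of the group of the torus map $\{3,6\}_4$, which has order $48$. The points $o$, $y$ and $yP_4$ are distinct modulo $M$. Hence $|\Gamma_o|\leq96/3<2|\Lambda|$, and again $\Gamma_o=\Lambda$.

\case{Case IV: the remaining skew systems, with $R_0=\nu\sigma$}

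Now $xR_0=y-x\sigma$. Condition (T2) holds for $j=4$, since $R_0P_4$ is a glide reflection on $L_2$. If $\sigma\in H_2$, then (T1) holds as in Case~I. The systems $\cQ_2^\ep$ and $\cQ_3^\ep$ have the same group $\Gamma$, and we shall see that both fail. So we may assume $\sigma\in H_2$. Let $M$ now be the lattice spanned by $yH_4$.

\smallskip
{\em Case IVa: $P_3$ is a reflection.} In four systems, the generators $R_0$, $P_3$, $P_4$ preserve the following coset.
\[
\begin{array}{ll@{\qquad}ll}
\cS_1^-:&(0,1,-1,-1,1)+3M,&\cC_1^-:&(0,1,-1,-1)+3\Z^4,\\
\cP_1^+:&e_1+e_3+2M,&\cD_1^3:&(1+\zeta,1+\zeta)+2M.
\end{array}
\]
The stabilizers of these cosets in $H_4$ have orders $8$, $12$, $12$, $8$, respectively, and so equal $\Lambda$. Since $\Gamma_o\subseteq H_4$, the generator $R_0$ is admissible.

In $\cD_1^6$, the element $(R_0\cdot(\rho,1))^3=(1,-1)$ lies in $\Gamma_o\setminus\Lambda$.

In the other five systems we start from mirrors of $\Lambda$, and apply $R_0$ and elements of $\Lambda$ to find two mirrors of $\Gamma$. Reflecting one in the other gives a mirror through $o$ that does not belong to $\Lambda$.
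\[
\begin{array}{c|c|cc|c}
&\text{mirrors of }\Lambda&\multicolumn{2}{c|}{\text{mirrors of }\Gamma}&\text{new mirror}\\ \hline
\cS_1^+&x_2=x_5&x_5-x_1=1&x_4-x_1=1&x_4=x_5\\
\cC_1^+&x_2=-x_4&x_1+x_4=2&x_1-x_3=2&x_3=-x_4\\
\cF_1^+&x_2=-x_4&x_1-x_3=1&x_1-x_2=1&x_2=x_3\\
\cF_1^-&x_1=0,\ x_2=-x_4&\sum x_l=2&x_1+x_2=1&x_1+x_2=x_3+x_4\\
\cP_1^-&x_2=x_5&x_1-x_5=1&x_3-x_5=1&x_1=x_3
\end{array}
\]
(In the last row, the second mirror of $\Gamma$ is the image of the first under $P_4R_0$.)

\smallskip
{\em Case IVb: $P_3$ is not a reflection, and $-1\in\Lambda$.} The systems are $\cS_2^-$, $\cC_2^\pm$, $\cF_2^\pm$, $\cP_2^-$ and $\cD_2^6$. For each $w=y\lambda$ with $\lambda\in\Lambda$, the group $\Gamma$ contains the glide reflection
\[q_w\colon x\mapsto x\sigma_w+w,\qquad\sigma_w:=\lambda^{-1}\sigma\lambda.\]
Its square is the translation by $2w$.

For $\cS$, $\cC$ and $\cF$, take $w=y$ and $w'=yP_4$. The rotation $\sigma_w\sigma_{w'}\in H_2$ has order $3$ and fixes $w$ and $w'$. So $(q_wq_{w'})^3$ is the translation by $3(w+w')$. Hence $\Gamma$ contains the translation by $w+w'$, and $\sigma_w\sigma_{w'}\in\Gamma_o\setminus\Lambda$.

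For $\cP_2^-$, take $w=e_3+e_4$ and $w'=e_3+e_5$. For $\cD_2^6$, take $w=(0,1)$ and $w'=(0,\zeta)$. In both cases $y\Lambda$ spans $M$, and $w\sigma_{w'}\equiv w+w'$ modulo $2M$. So $q_wq_{w'}q_w$ maps $o$ into $2M$. Therefore $\Gamma_o$ contains the reflection $\sigma_w\sigma_{w'}\sigma_w$, whereas $\Lambda$ consists of proper isometries.

\smallskip
{\em Case IVc: $P_3$ is not a reflection, and $-1\notin\Lambda$.} The systems are $\cS_2^+$, $\cP_2^+$ and $\cD_2^3$, with $|\Lambda|=10$, $10$, $12$. Let $\Gamma_*$ be the group of linear parts of $\Gamma$, and let $N\subseteq M$ be its group of translations. Since $\Gamma/N\cong\Gamma_*$ acts on $M/N$, we have
\[|\Gamma_o|\geq|\Gamma_*|\,/\,|M:N|.\]
Now $\sigma$ and $\Lambda$ generate $H_4$, and $-1\notin H_4$. So $|\Gamma_*|\geq|H_4|$, and $\Gamma_*$ contains the commutator subgroup of $H_4$.

We have $R_0P_3P_4=\nu g$, where $g=\sigma P_3P_4$ has order $l=4,6,4$, respectively. The power $(\nu g)^l$ is the translation by $yg-yg^2+\dots-yg^l$. Up to sign, this vector is
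\[e_3+e_4-e_2-e_5,\qquad3(e_1-e_3),\qquad(\zeta^2,-\zeta^2).\]
For $\cP_2^+$, moreover, $(R_0P_4)^4$ is the translation by $2(e_3+e_4-e_1-e_2)$.

In the first two cases, the images of these vectors under $\Alt(5)$ span the root lattice, which has index $5$ in $M$. In the third, the rotations $(\zeta,1)$ and $(1,\zeta)$ show that $N$ properly contains $(1-\zeta)M$, so its index is at most $3$. As $120/5=72/3=24$, we get $|\Gamma_o|\geq24>|\Lambda|$ in each case.

\medskip
Collecting the four cases gives the following result.

\begin{theorem}\label{inf4thm}
The admissible generators for the systems of dimension $4$ are exactly the $88$ listed in Table~\ref{tabinf}.
\end{theorem}

\section{The enumeration}
\label{enum}

Proposition~\ref{dict} and Theorems~\ref{finthm}, \ref{inf5thm} and~\ref{inf4thm} now give the classification.

\begin{theorem}\label{main}
Let $n\geq4$. A regular polytope complex of rank $n$ in $\E^d$ with at least three facets around each ridge has $d\geq n$, and $d\geq n+1$ if it is finite. Up to similarity, the complexes attaining these bounds are as follows.

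{\rm(a)} The finite complexes in $\E^{n+1}$ are those of Table~\ref{tabfin}. There are $24$, $16$, $10$, $14$ for $n=4,5,6,7$, and six for each $n\geq8$.

{\rm(b)} The infinite complexes in $\E^n$ are those of Table~\ref{tabinf}. There are $88$, $26$, $18$, $12$, $22$ for $n=4,5,6,7,8$, and eight for each $n\geq9$.
\end{theorem}

In Table~\ref{tabfin}, each system is obtained from its truncation by adding the generator $P_d$, and $\ep=\pm$ throughout. A pair of vertex numbers refers to $\ep=+$ and $\ep=-$, in this order. A system written without a dimension has dimension $4$.

\begin{table}[htb]
\centering\small
$\begin{array}{|l|c|l|l|c|c|}\hline
\text{system}&d&\text{truncation}&P_d&r&\text{vertices}\\ \hline\hline
\cS_0^\ep(d)&\geq5&\cS_0^+(d-1)&\ep(d,d+1)&3&d+1,\ 2d+2\\
\cC_0^\ep(d)&\geq5&\cS_0^+(d-1)&\ep t_d&3&2^d,\ 2^{2\lfloor d/2\rfloor}\\
\cX_0^\ep(d)&\geq5&\cX_0^+(d-1)&\ep(d-1,d)&4&2d\\ \hline
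\cE^\ep(6)&6&\cC_0^-(5)&\ep s_6&3&27,\ 54\\
\cE^\ep(7)&7&\cE^+(6)&\ep s_7&3&56\\
\cE^{\ep'\ep}(8),\ \ep'=\pm&8&\cE^{\ep'}(7)&\ep s_8&3&240\\
\cH^\ep(8)&8&\cC_0^-(7)&\ep s_8&3&2160\\ \hline\hline
\cS_i^\ep(5),\ i=1,2,3&5&\cS_i^+&\ep(12)(56)&6,6,3&6,\ 12\\
\cC_i^\ep(5),\ i=1,2,3&5&\cS_i^+&\ep t_5&6,6,3&32,\ 16\\
\cC_i^\ep(6),\ i=1,2,3&6&\cS_i^+(5)&\ep t_6&6,6,3&64\\
\cP_i^\ep(5),\ i=1,2&5&\cP_i^+&\ep t_1t_2&4&16,\ 32\\ \hline
\cG^\ep(5)&5&\cP_1^+&\ep t_1t_2(12)&4&16,\ 32\\
\cG^\ep(6)&6&\cG^+(5)&\ep s_6&4&27,\ 54\\
\cG^\ep(7)&7&\cG^+(6)&\ep s_7&4&56\\
\cG^\ep(8)&8&\cG^+(7)&\ep s_8&4&240\\ \hline
\end{array}$
\medskip
\caption{The finite thick regular complexes of rank $d-1$ in $\E^d$, for $d\geq5$. The first seven rows are flat and the others are skew.}
\label{tabfin}
\end{table}

\begin{table}[htb]
\centering\small
$\begin{array}{|c|c|l|c|}\hline
n&R_0&\text{system of dimension }n&\text{number}\\ \hline\hline
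4&\nu&\text{all systems of Theorem~\ref{forty}}&40\\ \hline
4&\mu&\cX_1,\dots,\cX_4,\ \cD_1^4,\ \cD_2^4,\ \cD_1^3,\ \cD_2^3,\ \cD_1^6,&17\\
&&\cC_0^\pm,\ \cF_0^\pm,\ \cX_0^\pm,\ \cC_1^-,\ \cF_1^-&\\ \hline
4&\mu\sigma&\cX_1,\dots,\cX_4,\ \cD_1^4,\ \cD_2^4,\ \cD_1^3,\ \cD_2^3,\ \cD_1^6,&21\\
&&\cC_i^\pm,\ \cF_i^\pm\ (i=1,2,3)&\\ \hline
4&\nu\sigma&\cX_1,\dots,\cX_4,\ \cD_1^4,\ \cD_2^4,\ \cS_1^-,\ \cC_1^-,\ \cP_1^+,\ \cD_1^3&10\\ \hline\hline
\geq5&\nu&\text{all systems of Table~\ref{tabfin} with }d=n&24,16,10,14,6,6,\dots\\ \hline
\geq5&\mu&\cX_0^\pm(n)&2\\ \hline
8&\mu&\cG^\pm(8),\ \cE^{\ep'\ep}(8)&6\\ \hline
\end{array}$
\medskip
\caption{The infinite thick regular complexes of rank $n$ in $\E^n$, for $n\geq4$. The $2$-faces are convex polygons for $\mu$ and $\mu\sigma$, and planar zigzags for $\nu$ and $\nu\sigma$.}
\label{tabinf}
\end{table}

We can compare the tables with McMullen's classification \cite{full}. For $d\geq5$ there are exactly six finite regular polytopes of rank $d$ in $\E^d$: the simplex, the cube and the cross-polytope, and the three polytopes obtained by negating the first generator. There are exactly eight regular apeirotopes of rank $d+1$. Six come from these polytopes by the apeir construction, and the other two are the cubical tessellation and the apeirotope obtained by negating the first generator of its vertex-figure.

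Deleting the facets amounts to merging the last two generators into the group $H_2$. The resulting {\em skeletons\/} are therefore $\cS_0^\ep(d)$, $\cC_0^\ep(d)$ and $\cX_0^\ep(d)$, together with the eight infinite complexes over these systems.

\begin{corollary}
For $d\geq9$, every thick regular complex of nearly full rank in $\E^d$ is the skeleton of a regular polytope or apeirotope of full rank. The bound on $d$ is sharp. For $d=6,7,8$ there are even complexes, both finite and infinite, which are not skeletons although each facet lies in a mirror of the symmetry group.
\end{corollary}

The examples for the last claim are the systems $\cE$ and $\cH$ and the infinite complexes over them.

Theorem~\ref{main} does not cover complexes of rank below nearly full rank, such as the infinite regular polygonal complexes in $\E^4$. For these the normal form of Section~\ref{basic} is not available. We have also not decided which of the complexes in the tables are combinatorially isomorphic.

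\begin{thebibliography}{99}

\bibitem{dade} E.C.Dade, {\em The maximal finite groups of $4\times4$ integral matrices}, Illinois J. Math. 9 (1965), 99--122.

\bibitem{dr} A.W.M.Dress, {\em A combinatorial theory of Gr\"unbaum's new regular polyhedra, I and II}, Aequationes Math. 23 (1981), 252--265, and 29 (1985), 222--243.

\bibitem{ds} A.Duke and E.Schulte, {\em Cube-like polytopes and complexes}, arXiv:1211.4046.

\bibitem{gr} B.Gr\"unbaum, {\em Regular polyhedra --- old and new}, Aequationes Math. 16 (1977), 1--20.

\bibitem{hum} J.E.Humphreys, {\em Reflection Groups and Coxeter Groups}, Cambridge University Press, 1990.

\bibitem{full} P.McMullen, {\em Regular polytopes of full rank}, Discrete Comput. Geom. 32 (2004), 1--35.

\bibitem{near} P.McMullen, {\em Regular polytopes of nearly full rank}, Discrete Comput. Geom. 46 (2011), 660--703.

\bibitem{grp} P.McMullen, {\em Geometric Regular Polytopes}, Cambridge University Press, 2020.

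\bibitem{arp} P.McMullen and E.Schulte, {\em Abstract Regular Polytopes}, Cambridge University Press, 2002.

\bibitem{mz} M.Mecchia and B.Zimmermann, {\em On finite groups acting on homology $4$-spheres and finite subgroups of $SO(5)$}, Topology Appl. 158 (2011), 741--747; arXiv:1001.3976.

\bibitem{ps1} D.Pellicer and E.Schulte, {\em Regular polygonal complexes in space, I}, Trans. Amer. Math. Soc. 362 (2010), 6679--6714.

\bibitem{ps2} D.Pellicer and E.Schulte, {\em Regular polygonal complexes in space, II}, Trans. Amer. Math. Soc. 365 (2013), 2031--2061; arXiv:1210.2061.

\bibitem{high} E.Schulte, {\em Regular polygonal complexes of higher ranks in $\E^3$}, arXiv:1403.0251.

\bibitem{sch} E.Schulte, {\em Regular incidence complexes, polytopes, and C-groups}, in {\em Discrete Geometry and Symmetry}, Springer, 2018; arXiv:1711.02297.

\bibitem{vs} E.B.Vinberg and O.V.Shvartsman, {\em Discrete groups of motions of spaces of constant curvature}, in {\em Geometry II}, Encyclopaedia Math. Sci. 29, Springer, 1993, 139--248.

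\end{thebibliography}

\end{document}
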